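\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dom}{Dom}

\title[Holomorphic torsion and conical singularities]{The holomorphic torsion of a K\"ahler space with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

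\begin{document}

\begin{abstract}
We prove that the $L^2$ holomorphic torsion of a compact K\"ahler space with isolated conical singularities exists in every dimension. We compute the contribution of a vertex to the torsion zeta function at zero, in terms of the Hilbert series of the cone and of a characteristic integral over its section. We show that the $L^2$ Quillen metric is the finite part of the Quillen metrics of a resolution, up to a constant attached to each vertex.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $n$, and $(E,h)$ a Hermitian holomorphic vector bundle. On $(n,q)$-forms with values in $E$, put $D=\db+\db^*$ and $\Box=D^2$, and let $N$ be multiplication by $q$. With $\Str$ the trace weighted by $(-1)^q$, the {\it torsion heat trace} and the {\it torsion zeta function} are
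\[
\theta_X(t)=\Str(Ne^{-t\Box}),\qquad \zeta_X(s)=\sum_q(-1)^q q\sum_{\lambda\in{\rm Sp}_+\Box^{(q)}}\lambda^{-s}.
\]
The {\it holomorphic torsion} of Ray and Singer \cite{RS} is $T(X)=\exp(-\zeta_X'(0))$. If $H^q$ denotes the cohomology of $\db$, the {\it Quillen metric} on the line $\bigotimes_q(\det H^q)^{(-1)^q}$ is
\[
\|\cdot\|_X^2=T(X)\,|\cdot|^2_{L^2}.
\]

The same definitions can be attempted on the regular part of a singular space, using square integrable forms. Three questions arise: whether the torsion exists, what a singular point contributes, and how the result compares with an invariant of smooth spaces. Even the first is not formal, since the heat trace on a cone may contain a term in $\log t$, which gives the zeta function a pole at zero \cite{Che}.

For the torsion of the de Rham complex, the corresponding problem was posed in \cite[Section 5]{Les}, and has been treated in \cite{MV} and \cite{Lud}, among others. For the holomorphic torsion there are answers on curves, see \cite{Kal}, and on orbifolds \cite{Ma,Koh}. For other singularities of dimension $n\geq2$, there are results on $L^2$ cohomology \cite{PS}, on the spectrum of the canonical bundle \cite{Bei}, and on the torsion of the smooth fibres of a degeneration \cite{Yos,EF}. To our knowledge, the three questions have remained open for the singular space itself. We answer them for the following class, where from now on $n\geq 2$.

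\begin{defi}\label{def}
A {\it K\"ahler cone} is a K\"ahler manifold $C=(0,\infty)\times W$ with metric $dr^2+r^2g_W$, where $W$ is closed and connected. Its K\"ahler form is $\omega_C=\frac i2\ddb r^2$.

A {\it conical K\"ahler space} is a K\"ahler manifold $(X,\omega)$ that is the union of a compact set and of finitely many ends. Each end is identified holomorphically with a region $\{r<r_0\}$ of a K\"ahler cone $C_j$, and $E$ is given a holomorphic frame on it. We require that, for some $\mu>0$ and all $k\geq 0$,
\[
\omega=\omega_{C_j}+i\ddb\phi,\qquad h=1+\beta,\qquad r^{-2}|\nabla^k\phi|+|\nabla^k\beta|\leq c_kr^{\mu-k}.
\]
We call $X$ {\it exact} on a region where $\phi=0$ and $\beta=0$, and simply {\it exact} if this holds near all the vertices $r=0$.
\end{defi}

By the Morse lemma, the regular part of a nodal hypersurface of a compact K\"ahler manifold, with the induced metric, is a conical K\"ahler space with $\mu=1$.

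We always give $\db$ its maximal domain, formed by the $L^2$ forms $u$ on $X$ with $\db u\in L^2$, and $\db^*$ is the Hilbert space adjoint. By Serre duality our results also cover $(0,q)$-forms with the minimal domain.

Some notation is needed for the first result. Let $\Theta$ be $\frac i{2\pi}$ times the curvature of $T^{1,0}$. Let $B(x)=\det\bigl(x/(e^x-1)\bigr)$, let $B_k$ be its homogeneous part of degree $k$, and put
\[
B'(\Theta;G)=\frac{d}{db}\Big|_{b=0}B(\Theta+bG)
\]
for an endomorphism $G$ of $T^{1,0}$. On a cone, $\xi=Jr\partial_r$ is the Reeb field and $\eta=r^{-2}\xi^\flat$ is the contact form. The {\it Hilbert series} of the cone is
\[
\Hi_C(s)=\sum_{a>0}e^{-as}\dim\{u\in H^0(C,K_C):\Lie_{r\partial_r}u=au\}.
\]
It continues meromorphically to $s=0$, and we denote by $\Hi_{C,1}$ the coefficient of $s$ in its Laurent expansion.

\begin{theo}\label{t1}
On a conical K\"ahler space, $\Box$ has discrete spectrum and $e^{-t\Box}$ is of trace class. For some $b>0$,
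\begin{equation}\label{exp}
\theta_X(t)=a_{-1}t^{-1}+a_0+O(t^b),\qquad t\to0^+.
\end{equation}
Hence $\zeta_X$ is holomorphic at zero, and the torsion and the Quillen metric of $X$ are defined. Moreover,
\[
a_0=\zeta_X(0)+\sum_q(-1)^qq\dim H^q=-\int_XB'(\Theta;1)\ch(E,h)+\rk E\sum_j\gamma(C_j),
\]
where the integral converges absolutely, and
\begin{equation}\label{gamma}
\gamma(C)=-\Hi_{C,1}+\int_W\frac{\eta\wedge B_{n+1}(1+\Theta)}{2\pi-d\eta}.
\end{equation}
\end{theo}

For the comparison, fix a resolution $Z_j$ of each cone, with a K\"ahler metric that is conical outside a compact set, as in Lemma \ref{model}. Inserting $Z_j$ at scale $\ep$ at the vertices gives compact K\"ahler manifolds $X_\ep$. They all have the same underlying complex manifold, and their cohomology is canonically that of $X$ (Lemma \ref{coh}). On $Z_j$ put $A=-J\nabla\xi$, and
\[
\delta_j=\int_{Z_j}B'(\Theta;1-A).
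\]

\begin{theo}\label{t2}
There are real numbers $\kappa_j$, each depending only on the resolved cone $Z_j$ and its metric, such that for all $X$ and $E$
\[
\log\frac{\|\cdot\|^2_{X_\ep}}{\|\cdot\|^2_X}=\rk E\sum_j\bigl(\delta_j\log\ep^2+\kappa_j\bigr)+o(1),\qquad\ep\to0^+.
\]
If $X$ is exact, the error vanishes for all small $\ep$. The quantity $\log\bigl(T(X_\ep)/T(X)\bigr)$ has the same expansion, with an error $o(1)$.
\end{theo}

\begin{corol}\label{cor}
The anomaly formula \eqref{anom} of Bismut, Gillet and Soul\'e holds on $X$, with no term from the vertices, for any two pairs $(\omega_0,h_0)$ and $(\omega_1,h_1)$ that satisfy Definition \ref{def} with the same cones, identifications and frames.
\end{corol}

The constants $\kappa_j$ are obtained from the spectrum of a compact model of the cone. We do not give a closed formula for them.

The proof of Theorem \ref{t1} rests on one observation. On a cone, $N$ agrees with $-i\Lie_\xi$ up to supercommutators. This allows us to transfer the whole small time expansion at a vertex to a smooth manifold, where it is known.

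\begin{rem}
For $C=(\C^n\setminus0)/\Gamma$, the integral in \eqref{gamma} cancels the term of the identity in Molien's formula, so that
\[
\gamma(C)=-\frac1{|\Gamma|}\sum_{g\neq1}\frac d{ds}\Big|_{s=0}\det(e^sg-1)^{-1}.
\]
If \eqref{gamma} is read for $n=1$ and a cone of angle $2\pi\nu$, then $\Hi_C(s)=(e^{s/\nu}-1)^{-1}$ and $-\gamma(C)=\frac1{12}(\nu^{-1}-\nu)$. This is the classical constant of a conical point on a surface.
\end{rem}

\section{The resolved cone and a compact model}

On a K\"ahler cone, $\xi$ is a holomorphic Killing field. Let $\T$ be the compact torus generated by its flow. By \cite[Theorem 3.1]{vC}, adding the vertex to $C$ gives a normal affine variety $\bar C\subset\C^m$, on which $\T$ acts linearly and $\xi$ has positive weights. Fix a smooth convex function $\chi$ on $[0,\infty)$ that is constant near $0$ and satisfies $\chi(x)=x$ for $x\geq1$.

\begin{lem}\label{model}
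There is a $\T$-equivariant projective resolution $\pi:Z\to\bar C$, which is an isomorphism over $C$, with an invariant K\"ahler form $\omega_Z$ equal to $\omega_C$ for $r\geq1$. There is also an exact conical K\"ahler space $Y$ with a single vertex, modelled on $C$, to which $\xi$ extends as a holomorphic Killing field.
\end{lem}

\begin{proof}
Resolve the closure of $\bar C$ in $\C P^m$ by equivariant blow-ups over its singular locus \cite[Chapter 3]{Kol}. Let $Z$ be the preimage of $\bar C$, and let $Y$ be the complement of the preimage of the vertex. Let $\Omega$ be the pullback of the Fubini--Study form, with potential $f=\log(1+|z|^2)$ on $Z$.

The curvature of a relatively ample exceptional divisor gives invariant closed $(1,1)$-forms $\alpha_0$ and $\alpha_\infty$ such that $\Omega+\alpha_0+\alpha_\infty$ is K\"ahler. They have disjoint supports, near the preimages of the vertex and of the hyperplane at infinity respectively.

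Take an invariant cutoff $\varrho$ with compact support in $Z$, equal to $1$ on $\{r\leq2\}$, a set that we may assume to be disjoint from the support of $\alpha_\infty$. The form
\[
\tfrac i2\ddb\chi(r^2)+a\bigl(i\ddb(\varrho f)+\alpha_0\bigr)
\]
is K\"ahler on $Z$ for small $a>0$, and equals $\omega_C$ outside a compact set. A dilation gives $\omega_Z$.

On $Y$, the form $\Omega+\alpha_\infty$ is K\"ahler. Near the vertex replace its potential $f$ by $a\chi(f/a)$, with $a$ small. Then add $a'\frac i2\ddb(\varrho r^2)$, with $a'>0$ small, and divide by $a'$. The result is K\"ahler and equals $\omega_C$ near the vertex.
\end{proof}

For a holomorphic Killing field $\xi$, the endomorphism $A=-J\nabla\xi$ is Hermitian, and
\begin{equation}\label{A}
\omega(A\cdot,\cdot)=\tfrac12d\xi^\flat,\qquad\nabla A=2\pi\,\iota_\xi\Theta.
\end{equation}
On $C$ we have $A=1$. Thus $\iota_\xi\Theta=0$ there, and every characteristic form of top degree vanishes on $C$. It follows that on the ends of $X$ the characteristic forms of top degree of $T^{1,0}$ and $E$ are $O(r^{\mu-2n})$, and so are integrable.

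The dilations $r\mapsto r/\ep$ lift to $Z$. Let $\omega_{Z,\ep}$ be $\ep^2$ times the pullback of $\omega_Z$. It equals $\omega_C$ for $r\geq\ep$, and by \eqref{A}
\begin{equation}\label{dep}
\frac{d\omega_{Z,\ep}}{d\log\ep^2}=\omega_{Z,\ep}\bigl((1-A)\cdot,\cdot\bigr).
\end{equation}

If $X$ is exact on $\{r\leq2\ep\}$, let $X[\ep]$ be the compact K\"ahler manifold obtained by replacing $\omega_{C_j}$ with $\omega_{Z_j,\ep}$. The bundle $E$ is extended by means of its frames. For general $X$, let $X^\ep$ be the exact space obtained by multiplying $\phi$ and $\beta$ by $\psi(r/\ep)$, where $\psi$ is a fixed cutoff with $\psi=0$ on $[0,4]$ and $\psi=1$ on $[5,\infty)$. The manifold in Theorem \ref{t2} is
\[
X_\ep=X^\ep[\ep].
\]
On $X_\ep$ we denote by $A_\ep$ the endomorphism equal to $A$ for $r\leq\ep$ and to $1$ elsewhere. By \eqref{A}, the associated $(1,1)$-form is closed, and its cohomology class does not depend on $\ep$.

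We will use two formulas of Bismut, Gillet and Soul\'e on a compact K\"ahler manifold \cite[Theorems 1.18, 1.22, 1.23]{BGS}. They are written here for the bundle $K\otimes E$, with the metric on $K$ induced by $\omega$. For a Hermitian endomorphism $G$, let $N_G$ be the derivation it induces on the factor $\Lambda^{0,\bullet}$, so that $N_1=N$. If $\sigma=\omega(G\cdot,\cdot)$ is closed, then
\begin{equation}\label{bgs}
\Str(N_Ge^{-t\Box})=\frac{c_n}t\int\sigma\, B(\Theta)\ch(E,h)-\int B'(\Theta;G)\ch(E,h)+O(t),
\end{equation}
where $c_n$ is universal. Next, for the linear path $(\omega_u,h_u)$ joining two pairs of metrics,
\begin{equation}\label{anom}
\log\frac{\|\cdot\|_1^2}{\|\cdot\|_0^2}=\int_0^1\!du\int\frac d{db}\Big|_{b=0}B(\Theta_u+b\,\omega_u^{-1}\dot\omega_u)\,\tr\exp(\Theta^E_u+b\,h_u^{-1}\dot h_u).
\end{equation}

\section{Spectral properties of the Dolbeault Laplacian}

\subsection{Exact spaces}
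In this subsection $X$ is exact, and we set $X[0]=X$. We write $U_\rho$ for the region $\{r<\rho\}$ of $X[\ep]$. We always take $\rho\geq4\ep$, and $\rho$ small enough for $X$ to be exact on $\{r\leq4\rho\}$. The constants $c$ do not depend on $\ep\geq0$ or on $\rho$.

\begin{lem}\label{solve}
If $u$ is a $\db$-closed $L^2$ form of type $(n,q)$ on $U_\rho$, with $q\geq1$, then $u=\db v$ with $\|v\|\leq c\rho\|u\|$. If $u$ is a holomorphic $L^2$ form of type $(n,0)$ on $U_{2\rho}$, then $\|u\|_{U_\rho}\leq c\|u\|_{U_{2\rho}\setminus U_\rho}$.
\end{lem}

\begin{proof}
We use the following case of \cite[Th\'eor\`eme 4.1]{Dem}. Let $(U,\omega)$ be a K\"ahler manifold that admits some complete K\"ahler metric. Let $\varphi$ be smooth and plurisubharmonic, with $0\leq\varphi\leq1$ and $i\ddb\varphi\geq\rho^{-2}\omega$ on the support of $u$. Then $u=\db v$ with $\|v\|^2\leq e\rho^2\|u\|^2$.

For $\ep=0$, the function $\log r$ is plurisubharmonic, and $\omega_C-i\ddb\log\log(\rho/r)$ is a complete K\"ahler form on $U_\rho$. We take $\varphi=r^2/\rho^2$.

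For $\ep>0$, rescale so that $\ep=1$. The region $U_3$ of $Z$ is strongly pseudoconvex, so $H^q(U_3,K_Z)=0$ for $q\geq1$ by \cite{GR}. This cohomology is computed by locally square integrable forms. By the open mapping theorem, $u=\db v_0$ on $U_3$ with $\|v_0\|_{U_2}\leq c\|u\|$. Choose a cutoff $\varrho$ supported in $U_2$ and equal to $1$ on $U_1$. Then $u-\db(\varrho v_0)$ is closed and supported in $\{r\geq1\}$. The quoted theorem applies to it on the pseudoconvex manifold $U_\rho$, with $\varphi=\chi(r^2)/\rho^2$.

For the last statement, note that the norm of an $(n,0)$-form does not depend on the metric. Decompose $u$ under $\T$. The components are orthogonal on each $U_{\rho'}$, and a component of weight $a$ has norm proportional to $(\rho')^a$ there. In particular $a>0$. By Montel's theorem on $Z$, the forms of weight $0<a\leq1$ span a finite dimensional space. The weights are therefore bounded away from zero, and the inequality follows.
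\end{proof}

Applying the lemma twice, we can write any $u\in\Dom\db$ of degree $q$ on $U_\rho$ as
\begin{equation}\label{dec}
u=w+\db y\quad(q\geq1),\qquad u=w+u_0\quad(q=0).
\end{equation}
Here $u_0$ is holomorphic, $\|w\|\leq c\rho\|\db u\|_{U_\rho}$, and $\|y\|\leq c\rho\|u-w\|_{U_\rho}$.

Let $\mathcal A\subset\Dom\db$ be the complex of forms on $X$ that, near the vertices, are holomorphic if $q=0$ and vanish if $q\geq1$. A holomorphic $L^2$ form of type $(n,0)$ extends across the exceptional set. Hence $\mathcal A$ is also a complex of forms on $X[\ep]$. Each of its elements has the same norm on $X[\ep]$ as on $X$ when $\ep$ is small.

\begin{lem}\label{coh}
The complex $\mathcal A$ is a core for $\db$ on $X$. Its inclusions into the $L^2$ complexes of $X$ and of $X[\ep]$ induce isomorphisms in cohomology.
\end{lem}

\begin{proof}
Let $\varrho$ be a cutoff supported in $U_\rho$, equal to $1$ on $U_{\rho/2}$, with $|d\varrho|\leq c/\rho$. In the notation of \eqref{dec}, with $y=0$ if $q=0$, the form $u-\varrho w-\db(\varrho y)$ lies in $\mathcal A$. Its distance from $u$ in the graph norm is at most $c(\|u\|_{U_\rho}+\|\db u\|_{U_\rho})$, which tends to zero with $\rho$.

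The quotient of either $L^2$ complex by $\mathcal A$ is the complex of germs along $\{r=0\}$, modulo holomorphic germs in degree zero. It is acyclic by Lemma \ref{solve}. On the resolution we may decrease $\ep$ in order to apply that lemma, since the germs do not depend on $\ep$.
\end{proof}

For metrics induced from projective space, this identification of the cohomology goes back to \cite{PS}.

\begin{lem}\label{count}
There are $\alpha\in(0,1)$ and $p>0$ such that on $X[\ep]$, uniformly for small $\ep\geq0$,
\begin{equation}\label{nc}
\|u\|_{U_\rho}\leq c\rho^\alpha(\|u\|+\|Du\|),\qquad u\in\Dom D,
\end{equation}
and
\begin{equation}\label{N}
\rk\mathbf 1_{[-\lambda,\lambda]}(D)\leq c\lambda^p,\qquad\lambda\geq1.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $u$ has degree $q$ and is supported in $U_\rho$, and use \eqref{dec} on $U_{2\rho}$. If $q\geq1$, then $\|u\|^2=\langle u,w\rangle+\langle\db^*u,y\rangle$. If $q=0$, then $u_0=-w$ outside $U_\rho$, so $\|u_0\|\leq c\|w\|$ by Lemma \ref{solve}. In both cases $\|u\|\leq c\rho\|Du\|$.

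For general $u$, apply this after multiplying by a cutoff equal to $1$ on $U_\rho$ and supported in $U_{2\rho}$. The function $m(\rho)=\|u\|^2_{U_\rho}$ then satisfies $m(\rho)\leq c\rho^2\|Du\|^2+c(m(2\rho)-m(\rho))$. Thus
\[
m(\rho)\leq\frac c{c+1}m(2\rho)+\rho^2\|Du\|^2,
\]
and iteration gives \eqref{nc}.

Now let $V$ be the range of $\mathbf 1_{[-\lambda,\lambda]}(D)$, and put $\rho=a\lambda^{-1/\alpha}$ with $a$ small. Let $\Omega$ be the complement of $U_\rho$ if $\rho\geq4\ep$, and the whole space otherwise. By \eqref{nc}, $\|u\|_\Omega\geq\frac12\|u\|$ for $u\in V$. On a neighbourhood of $\Omega$ the geometry is uniformly bounded at scale $\rho$. The interior elliptic estimate therefore bounds the norm of $\nabla u$ there by $c\rho^{-1}\|u\|$.

Cover $\Omega$ with bounded overlap by $O(\rho^{-2n})$ balls of radius $a'\rho$, with $a'$ small. By the Poincar\'e inequality, an element of $V$ whose components have mean zero on every ball must vanish. This proves \eqref{N} with $p=2n/\alpha$.
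\end{proof}

\begin{lem}\label{conv}
As $\ep\to0$, the eigenvalues of $\Box$ on $X[\ep]$ converge in each degree to those on $X$. The positive eigenvalues stay bounded away from zero, and the $L^2$ metrics on cohomology converge.
\end{lem}

\begin{proof}
Identify the $L^2$ spaces by pointwise unitary maps that preserve the degree and are the identity on $\{r\geq\ep\}$. Let $f_\ep\to f$ weakly, and put $u_\ep=(D_\ep+i)^{-1}f_\ep$. By \eqref{nc} and Rellich's theorem, a subsequence of $u_\ep$ converges in norm to some $u$. We have $\db u\in L^2$, and $(D+i)u=f$ as distributions. For $v\in\mathcal A$,
\[
|\langle u,\db v\rangle|=\lim|\langle\db^*u_\ep,v\rangle_{X[\ep]}|\leq c\|v\|.
\]
Since $\mathcal A$ is a core, $u\in\Dom\db^*$, and so $u=(D+i)^{-1}f$. As $(D+i)^{-1}$ is compact, the resolvents converge in norm.

The kernels have equal dimensions by Lemma \ref{coh}. Hence no positive eigenvalue tends to zero, and the harmonic projections converge. Applying these projections to fixed cocycles in $\mathcal A$ gives the last statement.
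\end{proof}

\subsection{Changes of metric and locality}
The positive eigenvalues of $\Box$ are given by the min-max principle for the quotient $\|\db u\|^2/{\rm dist}(u,\ker\db)^2$. The $L^2$ norm of a cohomology class is the least norm of a representative. As in \cite{Dod}, this gives the following.

\begin{lem}\label{qi}
If two pairs $(\omega,h)$ agree up to a factor $e^{\pm a}$, then their $L^2$ complexes coincide. Their ordered eigenvalues in each degree, and their $L^2$ metrics on cohomology, agree up to a factor $e^{\pm ca}$, with $c$ depending only on $n$.
\end{lem}

Let now $X$ be any conical K\"ahler space. For $\ep\leq\ep_0/2$, the metrics of $X$ and $X^\ep$ agree with those of $X^{\ep_0}$ up to a factor $e^{\pm c\ep_0^\mu}$. The same holds for $X_\ep$ and $X^{\ep_0}[\ep]$. Thus \eqref{N} holds uniformly on $X$, $X^\ep$ and $X_\ep$, which proves the first sentence of Theorem \ref{t1}. Letting $\ep$ and then $\ep_0$ tend to zero, we also see that the $L^2$ metrics on the cohomology of $X^\ep$ and of $X_\ep$ converge to that of $X$.

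\begin{lem}\label{loc}
Let two spaces, each conical or compact, satisfy \eqref{N}. Suppose that they are identified, with all their structure, on the $\ell$-neighbourhood of a set $S$. If $F$ is a bounded bundle endomorphism vanishing outside $S$, then for all $k$ and $t\leq\ell^2\leq1$,
\[
|\Tr(Fe^{-t\Box})-\Tr(Fe^{-t\Box'})|\leq c_k\|F\|\,\ell^{-p}(t/\ell^2)^k.
\]
\end{lem}

\begin{proof}
Multiplication by a Lipschitz function preserves $\Dom\db$, and hence $\Dom\db^*$. The usual energy estimate therefore shows that $e^{isD}$ propagates with speed at most one, including at the vertices.

Cutting off the Fourier transform, write $e^{-t\lambda^2}=f(\lambda)+g(\lambda)$, where $\hat f$ is supported in $(-\ell,\ell)$ and
\[
|g(\lambda)|\leq c_k(t/\ell^2)^k(1+\ell|\lambda|)^{-p-1}.
\]
The operators $\mathbf 1_Sf(D)\mathbf 1_S$ on the two spaces coincide. The trace norm of $g(D)$ is bounded by means of \eqref{N}.
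\end{proof}

\section{Simplifying the torsion heat trace}

The next identity is the first order part of the deformation used by Witten for his holomorphic Morse inequalities \cite{Wit}. We need it in the presence of a vertex.

\begin{lem}\label{susy}
On the model $Y$ and on $Y[\ep]$, with $E$ trivial, we have for all $t>0$
\[
\Str(N_Ae^{-t\Box})=-i\sum_q(-1)^q\Tr(\Lie_\xi|H^q).
\]
In particular, the left side is the same for $Y$ and for $Y[\ep]$.
\end{lem}

\begin{proof}
Write $\xi=\xi'+\xi''$ for the decomposition into types $(1,0)$ and $(0,1)$. Let $\iota$ be contraction with $\xi''$, and put $L=\db\iota+\iota\db$. The divergence of $\xi'$ is $i\tr A$. On $(n,q)$-forms we therefore have
\[
\Lie_\xi=\nabla_\xi+i\tr A-iN_A,\qquad L=\nabla_{\xi''}-iN_A,\qquad L^*=-\nabla_{\xi'}-i\tr A+iN_A,
\]
where $L^*$ is the formal adjoint. Hence $\Lie_\xi-iN_A=L-L^*$.

Let $V$ be an eigenspace of $\Box$, taken in all degrees, and let $P$ be the projection on it. The space $V$ is finite dimensional and is preserved by $\db$, $\db^*$ and $\Lie_\xi$. For $u\in V$, integration by parts gives
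\[
\langle(\Lie_\xi-iN_A)u,u\rangle=2i\,{\rm Im}\bigl(\langle\iota u,\db^*u\rangle+\langle\iota\db u,u\rangle\bigr).
\]
There is no term from the vertex. Indeed $|\xi|=r$, so a cutoff at radius $\rho$ produces an error $O(\|u\|^2_{U_\rho})$, which tends to zero.

Summing with signs over a homogeneous orthonormal basis of $V$, the right side becomes $2i\,{\rm Im}\Str_V(\db P\iota P+P\iota P\db)$. This is zero, being the supertrace of a supercommutator. So $\Str(PN_A)=-i\Str_V\Lie_\xi$. For a positive eigenvalue the last supertrace vanishes, because $(V,\db)$ is acyclic and $\Lie_\xi$ commutes with $\db$. This proves the formula. The final statement follows because the isomorphisms of Lemma \ref{coh} are equivariant.
\end{proof}

\begin{prop}\label{transfer}
For every conical K\"ahler space, every $k$, all small $\ep$ and $t\leq\ep^2/4$,
\[
\bigl|\theta_X(t)-\Str_{X_\ep}(N_{A_\ep}e^{-t\Box})\bigr|\leq c\,\ep^\mu(\ep^2/t)^{p/2}+c_k\ep^{-p}(t/\ep^2)^k.
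\]
\end{prop}

\begin{proof}
Let $Y$ now be the disjoint union of the models of the vertices, with the trivial bundle of rank $\rk E$. Write $\equiv$ for equality up to the second error term. Split each trace into the parts $r<2\ep$ and $r\geq2\ep$. Near the inner part, $X^\ep$ coincides with $Y$, and $X_\ep$ with $Y[\ep]$. Near the outer part, $X^\ep$ coincides with $X_\ep$, and $Y$ with $Y[\ep]$. Moreover $N_A=N$ near the vertices of $Y$, and $A$ is bounded uniformly in $\ep$. Lemmas \ref{loc} and \ref{susy} give
\[
\theta_{X^\ep}(t)-\Str_{X_\ep}(N_{A_\ep}e^{-t\Box})\equiv\Str_Y(N_Ae^{-t\Box})-\Str_{Y[\ep]}(N_Ae^{-t\Box})=0.
\]

It remains to compare $X$ and $X^\ep$, which coincide for $r\geq5\ep$. Rescale the lengths of $Y$ by a fixed multiple of $\ep$, so that it is exact on $\{r\leq20\ep\}$. Perturb its metrics by the functions $\phi$ and $\beta$ of $X$, cut off between $10\ep$ and $20\ep$, and call the result $Y_1$. Define $Y_2$ in the same way from $X^\ep$. Splitting the traces at $r=7\ep$, we obtain
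\[
\theta_X(t)-\theta_{X^\ep}(t)\equiv\theta_{Y_1}(t)-\theta_{Y_2}(t).
\]
The metrics of $Y_1$ and $Y_2$ agree with those of the rescaled $Y$ up to a factor $e^{\pm c\ep^\mu}$. By Lemma \ref{qi}, the last difference is at most $c\ep^\mu\Tr_Y\exp(-t\Box/c\ep^2)$. By \eqref{N}, this is at most $c\ep^\mu(\ep^2/t)^{p/2}$.
\end{proof}

\section{The contribution of a vertex}

We first evaluate the local integral on the resolved cone. Its relation to the Hilbert series is of the kind used for the volume of the section in \cite{MSY}.

\begin{lem}\label{vertex}
The number defined in \eqref{gamma} is $\gamma(C)=-\int_ZB'(\Theta;A)$.
\end{lem}

\begin{proof}
By \eqref{A}, the form $\alpha=B(\Theta+sA)$ is closed for $d_s=d-2\pi s\,\iota_\xi$. Away from the zeros of $\xi$, put $\vartheta=\xi^\flat/|\xi|^2$. Then
\[
\alpha=d_s\Bigl(\frac{\vartheta\wedge\alpha}{d\vartheta-2\pi s}\Bigr).
\]
The components $F$ of the zero set lie over the vertex, and so are compact. On $W=\{r=1\}$ we have $\vartheta=\eta$ and $A=1$. Stokes' theorem on $\{r\leq1\}$, with the usual contribution of each $F$ \cite[Theorem 7.13]{BGV}, gives
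\begin{equation}\label{bv}
\int_{r\leq1}B(\Theta+sA)=\sum_F\int_F\frac{B(\Theta+sA)}{\det_{\nu_F}(\Theta+sA)}-\int_W\frac{\eta\wedge B(\Theta+s)}{2\pi s-d\eta},
\end{equation}
where $\nu_F$ is the normal bundle.

We identify the sum over $F$. In localized equivariant $K$-theory, the class of $K_Z$ is the sum of the direct images of $K_Z|_F/\lambda_{-1}(\nu_F^*)$ \cite{Tho}. Push this identity forward by the proper map $Z\to\C^m$, and take characters, counting a vector of weight $a$ as $e^{-as}$. The characters of coherent equivariant sheaves on $\C^m$ converge for $s>0$ and are meromorphic in $s$, since $\xi$ has positive weights.

By the Riemann--Roch theorem on each $F$, one side becomes the sum in \eqref{bv}. Since $R^q\pi_*K_Z=0$ for $q\geq1$ \cite{GR}, the other side is the character of $H^0(Z,K_Z)$. Homogeneous holomorphic sections of $\pi_*K_Z$ are algebraic, again because the weights are positive. Finally, a homogeneous holomorphic form on $C$ extends to $Z$ exactly when it is square integrable near the vertex, that is, when $a>0$. So the sum equals $\Hi_C(s)$.

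In the integral over $W$, the polynomial $B_k$ contributes a multiple of $s^{k-n}$. The coefficient of $s$ in \eqref{bv} is therefore the stated identity, since the top degree part of $B'(\Theta;A)$ vanishes for $r\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply \eqref{bgs} on $X_\ep$ with $G=A_\ep$. The coefficient $a_{-1}$ of $t^{-1}$ is cohomological, so it does not depend on $\ep$. The constant term is
\[
a_0=-\int_{X_\ep}B'(\Theta;A_\ep)\ch(E,h)=-\int_{X_\ep}B'(\Theta;1)\ch(E,h)+\rk E\sum_j\delta_j.
\]
It does not depend on $\ep$ either, since the last integral is a Chern number. By Lemma \ref{vertex}, we also have
\[
a_0=-\int_{X^\ep}B'(\Theta;1)\ch(E,h)+\rk E\sum_j\gamma(C_j).
\]
The integrand is $O(r^{\mu-2n})$ uniformly in $\ep$, so letting $\ep\to0$ gives the stated value of $a_0$.

At each point of the ends of $X_\ep$, the metrics have uniformly bounded derivatives of all orders at the scale $\ell=\max(r,\ep)$. Away from the ends they do not depend on $\ep$. By rescaling, for $t\leq\ep^2$ the remainder in the pointwise heat expansion after the term $t^0$ is $O(t\ell^{-2n-2})$. Integrating, the remainder in \eqref{bgs} is $O(t/\ep^2)$. With Proposition \ref{transfer} we obtain
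\[
|\theta_X(t)-a_{-1}t^{-1}-a_0|\leq c\,t/\ep^2+c\,\ep^\mu(\ep^2/t)^{p/2}+c_k\ep^{-p}(t/\ep^2)^k.
\]
Take $\ep^2=t^{1-b}$, where $b>0$ satisfies $\mu(1-b)\geq(p+2)b$, and then take $k$ large. This proves \eqref{exp}. The statements on $\zeta_X$ follow by the Mellin transform.
\end{proof}

\begin{rem}\label{unif}
The spaces $X^\ep$ satisfy Definition \ref{def} and \eqref{N} with constants independent of $\ep$, and they coincide away from the vertices. The proof therefore gives \eqref{exp} uniformly for this family, with the same coefficients $a_{-1}$ and $a_0$ as for $X$.
\end{rem}

\section{Comparison with the resolution}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose first that $X$ is exact, and put
\[
R_X(\ep)=\log\bigl(\|\cdot\|^2_{X[\ep]}/\|\cdot\|_X^2\bigr).
\]
By \eqref{dep} and \eqref{anom}, the derivative of $R_X$ with respect to $\log\ep^2$ is $\rk E\sum_j\delta_j$ wherever $X[\ep]$ is defined. In particular, for the model $Y_j$ of $C_j$ with the trivial line bundle, the number
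\[
\kappa_j=R_{Y_j}(\ep)-\delta_j\log\ep^2
\]
is independent of $\ep$. Let $Y$ be the disjoint union of the $Y_j$, with the trivial bundle of rank $\rk E$. Then $R_X-R_Y$ is constant, and we must show that it is zero.

Consider
\[
\Phi_\ep(t)=\theta_{X[\ep]}(t)-\theta_X(t)-\theta_{Y[\ep]}(t)+\theta_Y(t).
\]
Split the four traces at a fixed small radius, and apply Lemma \ref{loc} with $\ell$ fixed. This gives $|\Phi_\ep(t)|\leq ct$ for $t\leq1$, uniformly in $\ep$. The harmonic forms cancel by Lemma \ref{coh}. So \eqref{N} and Lemma \ref{conv} give $|\Phi_\ep(t)|\leq ce^{-t/c}$ for $t\geq1$, and $\Phi_\ep(t)\to0$ for each $t$. Since the $L^2$ metrics on cohomology converge,
\[
R_X(\ep)-R_Y(\ep)=-\int_0^\infty\Phi_\ep(t)\frac{dt}t+o(1),
\]
and this tends to zero by dominated convergence. Hence
\begin{equation}\label{exact}
R_X(\ep)=\rk E\sum_j(\delta_j\log\ep^2+\kappa_j)
\end{equation}
whenever $X[\ep]$ is defined. Taking for $X$ another model of the same cone shows that $\kappa_j$ does not depend on the choice of $Y_j$.

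For general $X$, apply \eqref{exact} to $X^\ep$. It remains to show that $\|\cdot\|_{X^\ep}\to\|\cdot\|_X$. By Remark \ref{unif}, $|\theta_{X^\ep}(t)-\theta_X(t)|\leq ct^b$ for $t\leq1$. By Lemma \ref{qi}, this difference tends to zero for each $t$, and decays exponentially for large $t$, uniformly in $\ep$. Therefore
\[
\log\frac{T(X^\ep)}{T(X)}=-\int_0^\infty\bigl(\theta_{X^\ep}(t)-\theta_X(t)\bigr)\frac{dt}t\longrightarrow0.
\]
We saw after Lemma \ref{qi} that the $L^2$ metrics on the cohomology of $X^\ep$ and of $X_\ep$ converge to that of $X$. This gives the expansion for the Quillen metrics and also the one for the torsions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Construct $X_\ep$ from each of the two pairs, using the same resolved cones. The terms $\delta_j\log\ep^2+\kappa_j$ in Theorem \ref{t2} are the same for both. So the ratio of the two Quillen metrics on $X$ is the limit of the corresponding ratios on $X_\ep$, which are given by \eqref{anom}.

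The integrand in that formula vanishes for $r\leq4\ep$, and equals the integrand on $X$ for $r\geq5\ep$. On the ends it is $O(r^{\mu-2n})$ uniformly in $\ep$, because $\omega_u^{-1}\dot\omega_u$ and $h_u^{-1}\dot h_u$ are $O(r^\mu)$ and the curvatures are $O(r^{-2})$. Dominated convergence concludes the proof.
\end{proof}

\end{document}
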